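\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\tr}{\tilde r}
\newcommand{\hP}{\hat\Phi}
\newcommand{\hS}{\hat\Psi}

\begin{document}

\noindent
{\bf\large A short proof of the discrete Painlev\'e recurrences for random
matrix averages}

\vspace{4mm}
\noindent Claude. Autonomous unpublished manuscript

\begin{quote}\small
Forrester and Witte showed that certain random matrix averages can be
generated, as the rank increases, from solutions of discrete Painlev\'e
equations. We prove their recurrences directly. For the most general
average, a Painlev\'e VI $\tau$-function, the proof consists of five
integrations by parts and the Szeg\H{o} recurrence evaluated at two points.
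The Painlev\'e V, III$'$ and IV averages are treated in the same way. In each
case we also check that the auxiliary variables solve the Hamilton equations
and that the average is their $\tau$-function.
\end{quote}

\section{Introduction}
\subsection{Background and objectives}

Forrester and Witte \cite{FW03} found recurrences in the rank $n$ for four
families of random matrix averages, one for each of the Painlev\'e systems
PIV, PIII$'$, PV and PVI. Their main result concerns the last and most
general family. With $z=e^{i\theta}$ and $t=e^{i\phi}$, this is
\begin{equation}\label{tau6}
\begin{gathered}
\tau^{VI}[n]=\Av{\prod_{l=1}^n W(z_l)}_{U(n)}
=\det\Big[\frac1{2\pi}\int_{-\pi}^{\pi}W(z)z^{j-k}\,d\theta\Big]_{j,k=1,\dots,n},\\
W(z)=\big(1-\xi\chi_{(\pi-\phi,\pi)}(\theta)\big)\,e^{w_2\theta}\,
|1+z|^{2w_1}\,|1+tz|^{2\mu},
\end{gathered}
\end{equation}
where $\chi$ is an indicator function. The determinant is continued
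analytically in $t$ and the parameters. Put
\[
A=2w_1,\quad B=2\mu,\quad \alpha=\mu+w_1+iw_2,\quad \beta=\mu+w_1-iw_2,
\quad T=\frac1{1-t},
\]
so that $\alpha+\beta=A+B$. The result \cite[Prop.~9]{FW03} involves the
discrete Painlev\'e V system
\begin{align}
g_{n+1}g_n&=\frac{(f_n+n+1)(f_n+n+1+\beta)}{t\,f_n(f_n-\alpha)}
&&(n\ge0),\label{dP1}\\
f_n+f_{n-1}&=\alpha+\frac{n+B}{g_n-1}-\frac{n+1+A}{1-tg_n}
&&(n\ge1),\label{dP2}
\end{align}
and the conjugate variables of the PVI Hamiltonian, which are given by
\begin{equation}\label{qp}
q_n=\frac{g_n}{g_n-1},\qquad
p_n=\frac{f_n+(n+1+\beta)(1-q_n)-\alpha q_n}{q_n(q_n-1)}+\frac{n+1+A}{q_n-T}.
\end{equation}
It states that
\begin{equation}\label{rec6}
(n+\alpha)(n+\beta)\frac{\tau^{VI}[n+1]\,\tau^{VI}[n-1]}{(\tau^{VI}[n])^2}
=q_n(1-q_n)p_n^2-(\alpha+\beta)q_np_n+\beta p_n+n(n+\alpha+\beta)
\end{equation}
for $n\ge1$, provided $f_0$ and $g_0$ are fixed through (\ref{qp}) by
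\begin{equation}\label{init6}
p_0=0,\qquad
q_0=\frac12\Big(1+\frac i\mu\frac d{d\phi}\log\tau^{VI}[1]\Big).
\end{equation}

The proof in \cite{FW03} passes to the Cauchy ensemble, recognizes the
average as a $\tau$-function of Okamoto's theory \cite{Ok87}, and imports
the action of a Schlesinger transformation on $p$ and $q$ from earlier work.
Other routes are known. Borodin \cite{Bo03} treats a special case through a
discrete Riemann--Hilbert problem. Adler and van Moerbeke \cite{AvM03} obtain
recurrences of higher order for $\xi=0$ from the Toeplitz lattice. The Pad\'e
method of \cite{Na17} leads quickly to an equation of the same type, with
solutions built from terminating hypergeometric series.

Closest to the present paper is the treatment by bi-orthogonal polynomials in
\cite{FW05}; see also \cite{Ma00,Wi09}. It covers the full weight
(\ref{tau6}). It starts from a $2\times2$ differential equation in $z$ with
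four coefficient polynomials, and uses the linear and bilinear identities for
these developed in \cite{FW06}. The outcome is a discrete Painlev\'e V system
with different parameters, which is then transformed into (\ref{dP1}),
(\ref{dP2}).

Our objective is a proof that needs no differential equation in $z$, no
compatibility conditions and no B\"acklund transformations. The point is to
define $g_n$ as a quotient of two ratios, one formed from the orthogonal
polynomials at $z=-1$ and the other from their Cauchy transforms at
$z=-1/t$. Both ratios evolve in $n$ by explicit M\"obius maps, and integration
by parts supplies the coefficients of these maps. Equations (\ref{dP1}) and
(\ref{dP2}) then take a few lines each.

The tools are classical. Integration by parts is the method of Shohat and
Freud \cite{Sh39,Fr76}, used on the circle in \cite{FW04}. The quantities $s$
and $\lambda$ of Section~\ref{s6} are analogues of the auxiliary quantities
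of the ladder operator method \cite{CI97}, and they are essentially entries
of the residue matrices of \cite{FW06}. Our definition of $g_n$ was suggested
by a determinant quotient proposed in \cite{FW03}, and by the description of
a PVI coordinate as a cross-ratio of eigenlines (see \cite{Lo14}). What is
contributed here is the direct elimination that this definition allows.

\subsection{Strategy}\label{strat}

All identities below are identities between meromorphic functions of $t$ and
the parameters. It is therefore enough to prove them on an open set where the
integrals converge well and no denominator vanishes. In each case we indicate
why such a set exists. The recurrences and initial values determine the
auxiliary sequences, so our task is to exhibit sequences that satisfy them.

Let $L$ be a linear functional on Laurent polynomials, typically
$L[F]=\frac1{2\pi}\int FW\,d\theta$. Suppose that the determinants
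$\tau_n=\det[L[z^{j-k}]]_{j,k=1,\dots,n}$ are nonzero, with $\tau_0=1$, and put
\[
h_n=\tau_{n+1}/\tau_n,\qquad \av F=L[z^{-n}F]/h_n .
\]
We often omit the index $n$ when it is not shifted. By Cramer's rule there are
unique polynomials $\Phi_n=z^n+\dots+r_n$ and $\Psi_n=\tr_nz^n+\dots+1$ with
\begin{equation}\label{orth}
\av{z^k\Phi}=0\quad(1\le k\le n),\qquad \av{z^k\Psi}=0\quad(0\le k\le n-1),
\end{equation}
and they satisfy $\av\Phi=\av{z^n\Psi}=1$. Note that $r_0=\tr_0=1$. We have the
Szeg\H{o} recurrences \cite{Sz}
\begin{equation}\label{sz}
\Phi_{n+1}=z\Phi_n+r_{n+1}\Psi_n,\qquad
\Psi_{n+1}=\Psi_n+\tr_{n+1}z\Phi_n .
\end{equation}
Indeed, in each the difference of the two sides lies in the span of
$z,\dots,z^n$ and is annihilated by $L[z^{-j}\,\cdot\,]$ for $1\le j\le n$.
Applying $L$ to the first, and $L[z^{-n-1}\,\cdot\,]$ and $L$ to the second,
gives $\av{z^{n+1}\Phi}=-r_{n+1}$, $\av{\Psi/z}=-\tr_{n+1}$ and
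$h_{n+1}=h_n(1-r_{n+1}\tr_{n+1})$. Hence
\begin{gather}
\Av{\Phi\sum_{k=0}^{n+1}F_kz^k}=F_0-r_{n+1}F_{n+1},\qquad
\Av{\Psi\sum_{k=-1}^{n}F_kz^k}=F_n-\tr_{n+1}F_{-1},\label{ends}\\
\tau_{n+1}\tau_{n-1}/\tau_n^2=1-r_n\tr_n\qquad(n\ge1).\label{ratio}
\end{gather}

\begin{lemma}\label{L1}
Suppose that $L[zF'+\kappa F]=0$ for all Laurent polynomials $F$, as holds
with $\kappa=zW'/W$ when integration by parts leaves no boundary terms. Then
\begin{gather*}
\av{\kappa\Phi\Psi}=0,\qquad \av{\kappa\Phi^2}=nr_n,\qquad
\av{\kappa\Psi^2}=-n\tr_n,\\
\av{\kappa z\Phi^2}=(n+1)r_{n+1},\qquad
\av{\kappa\Psi^2/z}=-(n+1)\tr_{n+1}.
\end{gather*}
\end{lemma}

\begin{proof}
Taking $F=z^{-n}G$ gives $\av{\kappa G}=n\av G-\av{zG'}$. For
$G=\Phi\Psi,\ \Phi^2,\ \Psi^2,\ z\Phi^2,\ \Psi^2/z$, (\ref{ends}) shows that
$\av G=1,\ r_n,\ \tr_n,\ -r_{n+1},\ -\tr_{n+1}$, and that $\av{zG'}$ is
respectively $n,\ 0,\ 2n,\ 2n+1,\ -1$ times $\av G$.
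\end{proof}

Poles of $\kappa$ are handled by the next lemma.

\begin{lemma}\label{L2}
Let $c\ne0$ be such that $W/(z-c)$ is integrable, and put
$\hP(c)=\av{z\Phi/(z-c)}$, $\hS(c)=\av{c\Psi/(z-c)}$. For polynomials $F$ of
degree at most $n$,
\begin{equation}\label{pole}
\Av{\frac{zF\Phi}{z-c}}=F(c)\hP(c),\qquad
\Av{\frac{cF\Psi}{z-c}}=F(c)\hS(c).
\end{equation}
Moreover $\Psi(c)\hP(c)-\Phi(c)\hS(c)=1$, and both
$\omega_n=\Phi_n(c)/\Psi_n(c)$ and $\omega_n=\hP_n(c)/\hS_n(c)$ satisfy
\begin{equation}\label{mob}
\omega_{n+1}=\frac{c\,\omega_n+r_{n+1}}{1+\tr_{n+1}c\,\omega_n}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(F(z)-F(c))/(z-c)$ has degree below $n$, (\ref{orth}) gives
(\ref{pole}). Take $F=\Psi$ in the first formula and $F=\Phi$ in the second;
the difference is $\av{\Phi\Psi}=1$. For the first ratio, (\ref{mob}) is
(\ref{sz}). For the second, insert (\ref{sz}) in
\[
h_{n+1}\hP_{n+1}(c)=L\Big[\frac{z^{-n}\Phi_{n+1}}{z-c}\Big],\qquad
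h_{n+1}\hS_{n+1}(c)=L\Big[\frac{z^{-n}\Psi_{n+1}}{z-c}\Big],
\]
where the last equality uses $L[z^{-n-1}\Psi_{n+1}]=0$.
\end{proof}

These two lemmas give the recurrences. To identify the variables as
Hamiltonian ones we also need to differentiate in $t$. Let $\delta$ be a
derivative in $t$ with $\delta L[F]=L[MF]$ for a multiplier $M(z)$. The
polynomial $\delta\Phi$ has degree below $n$, and $\delta\Psi$ has degree at
most $n$ and vanishes at $0$. Among such polynomials they are characterized by
\begin{equation}\label{dchar}
\av{z^k(\delta\Phi+M\Phi)}=0\quad(1\le k\le n),\qquad
\av{z^k(\delta\Psi+M\Psi)}=0\quad(0\le k\le n-1).
\end{equation}
Differentiating $h_n=L[z^{-n}\Phi\Psi]$ gives
$\delta\log h_n=\av{M\Phi\Psi}$. For $M=z$, (\ref{ends}) and (\ref{dchar}) show
that
\begin{equation}\label{flow}
\delta\Phi=r_{n+1}(\Psi-\tr_n\Phi),\qquad
\delta\Psi=-z(\Psi-\tr_n\Phi),\qquad
\delta\log h_n=-r_{n+1}\tr_n .
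\end{equation}
Here $\Psi_n-\tr_n\Phi_n=(1-r_n\tr_n)\Psi_{n-1}$ for $n\ge1$, by (\ref{sz}).

Finally, each Hamiltonian $H_n(q,p)$ below is linear in $n$. That
$H_n(q_n,p_n)$ is the logarithmic derivative of the average follows by
induction on $n$. One compares $H_{n+1}-H_n$ with $\delta\log h_n$, and checks
that
\begin{equation}\label{inv}
H_{n+1}(q_{n+1},p_{n+1})=H_{n+1}(q_n,p_n).
\end{equation}

\subsection{Outline of the paper}

Sections \ref{s4}--\ref{s6} prove Propositions 1, 2, 7 and 9 of \cite{FW03},
in that order. They are independent of one another, and a reader interested
only in (\ref{dP1})--(\ref{init6}) can go straight to Section~\ref{s6}. In
each proposition, part (a) is the recurrence and part (b) is the Hamiltonian
meaning of its variables. Part (a) never uses part (b). Section~\ref{app}
records two consequences.

\section{The $\tau$-function sequence $\{\tau^{IV}[n]\}$}\label{s4}

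Let $\tau_n=\tau^{IV}[n]$ be the average of
$\prod_{j=1}^n(1-\xi\chi_{(t,\infty)}(x_j))(t-x_j)^\mu$ over the eigenvalues
of the Gaussian unitary ensemble with weight $e^{-x^2}$. This case lives on
the line, and the argument is the classical one for Freud weights
\cite{Sh39,Fr76,Ma95}. Primes denote $d/dt$ when applied to functions of $t$
alone.

\begin{prop}
{\rm(a)} There are sequences with $f_2[0]=0$, $f_0[0]=2t+(\log\tau_1)'$ and
\begin{gather}
f_0[n]+f_0[n-1]=2t-f_2[n]+\frac{2n}{f_2[n]},\qquad
f_2[n+1]+f_2[n]=2t-f_0[n]+\frac{2(n+\mu+1)}{f_0[n]},\label{4a}\\
2n\,\tau_{n+1}\tau_{n-1}/\tau_n^2=2n+(2t-f_0[n]-f_2[n])f_2[n].\label{4b}
\end{gather}
{\rm(b)} The variables $p_n=f_2[n]/2$, $q_n=f_0[n]+f_2[n]-2t$ solve the
Hamilton equations for $H_n=(2p-q-2t)pq+2\mu p+nq$, and
$H_n(q_n,p_n)=(\log\tau_n)'$.
\end{prop}

\begin{proof}
(a) In the variable $y=t-x$ the weight $W$ is $y^\mu e^{-(y-t)^2}$ times a
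constant on each half line. For ${\rm Re}\,\mu>-1$ define a functional by
$\Lambda[F(u^2)]=\int FW\,dy$ and $\Lambda=0$ on odd polynomials. It is
positive definite when $\xi=1$ and $\mu,t$ are real. Let $R_k$ be its monic
orthogonal polynomials, with $N_k=\Lambda[R_k^2]$, so that
$uR_k=R_{k+1}+b_kR_{k-1}$, where $b_k=N_k/N_{k-1}$ and $b_0=0$. The $R_{2n}$,
as polynomials in $y=u^2$, are orthogonal for $W$. By Heine's formula
\cite{Sz}, therefore, $\tau_{n+1}/\tau_n=2^nN_{2n}/(\sqrt\pi\,n!)$.

The identity $\int\partial_y(yFW)\,dy=0$ says that, for odd $G=uF(u^2)$,
\[
\Lambda\big[\partial_uG+\big((2\mu+1)u^{-1}+4tu-4u^3\big)G\big]=0 .
\]
With $G=R_kR_{k-1}$ this reads
\[
4b_k(b_{k-1}+b_k+b_{k+1}-t)=
\begin{cases}k,&k\text{ even},\\ k+2\mu+1,&k\text{ odd}.\end{cases}
\]
This is (\ref{4a}) for $f_2[n]=2b_{2n}$ and $f_0[n]=2b_{2n+1}$. The left side
of (\ref{4b}) equals $f_2[n]f_0[n-1]$, so (\ref{4b}) follows. Since
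$\partial_tW=2(y-t)W$, we have $(\log N_k)'=2(b_k+b_{k+1}-t)$, and $k=0$ gives
the value of $f_0[0]$.

(b) The last formula gives $b_k'=2b_k(b_{k+1}-b_{k-1})$. By (\ref{4a}),
\[
f_2'=f_2(2f_0+f_2-2t)-2n,\qquad f_0'=f_0(2t-f_0-2f_2)+2(n+\mu+1),
\]
which are the Hamilton equations. Also $H_0(q_0,0)=0$ and
$(\log\tau_{n+1}/\tau_n)'=q_n=(H_{n+1}-H_n)(q_n,p_n)$. The function
\[
H_{n+1}=\big(n+1-\tfrac12f_0f_2\big)(f_0+f_2-2t)+\mu f_2
\]
is quadratic in each of $f_2$ and $f_0$. The steps $f_2[n]\mapsto f_2[n+1]$
and $f_0[n]\mapsto f_0[n+1]$ in (\ref{4a}) each exchange the two roots of
$H_{n+1}={\rm const}$. This proves (\ref{inv}).
\end{proof}

\section{The $\tau$-function sequence $\{\tau^{III'}[n]\}$}\label{s3}

Here $\tau^{III'}[n](t;\mu)=\det[I_{\mu+j-k}(\sqrt t)]_{j,k=1,\dots,n}$. For
integer $\mu$ it is the $U(n)$ average with weight
$z^\mu e^{\sqrt t(z+1/z)/2}$. We work with
$\tau_n=t^{-n\mu/2}\tau^{III'}[n](4t;\mu)$; the prefactor cancels in the ratio
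below. The expressions for $p_n$ and $q_n$ used in the proof come from
\cite{FW04}.

\begin{prop}
{\rm(a)} There are sequences with $p_0=0$, $q_0=t(\log\tau_1)'$ and
\begin{equation}\label{3a}
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=p_n,\qquad
p_{n+1}=\frac{q_n^2}t(p_n-1)-\frac{\mu q_n}t+1,\qquad
q_{n+1}=-\frac t{q_n}+\frac{n+1}{p_{n+1}}.
\end{equation}
{\rm(b)} They solve the Hamilton equations for
$tH_n=q^2p^2-(q^2+(\mu+n)q-t)p+nq$, and $H_n(q_n,p_n)=(\log\tau_n)'$.
\end{prop}

\begin{proof}
(a) The $\tau_n$ are the determinants of the functional
\[
L[z^k]=t^{-(\mu+k)/2}I_{\mu+k}(2\sqrt t)
=\sum_{j\ge0}\frac{t^j}{j!\,\Gamma(\mu+k+j+1)}.
\]
The series shows that Lemma~\ref{L1} applies with $\kappa=\mu+tz-1/z$, and
that (\ref{flow}) holds with $\delta=d/dt$. As $\tau_n=1$ at $\mu=t=0$,
neither $\tau_n$ nor $r_n=(-1)^n\tau_n|_{\mu\mapsto\mu+1}/\tau_n$ vanishes
identically.

Set $p_n=1-r_n\tr_n$ and $q_n=-tr_{n+1}/r_n$. The initial values and the first
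equation are then clear. The first identity of Lemma~\ref{L1} is
$\mu=tr_{n+1}\tr_n-r_n\tr_{n+1}$, which is the second equation. By (\ref{sz}),
$\Phi_n=r_n\Psi_n+p_nz\Phi_{n-1}$, so
$\av{\Phi^2/z}=p_nr_{n-1}-r_n^2\tr_{n+1}$ for $n\ge1$. The second identity of
Lemma~\ref{L1}, after $\mu$ is eliminated by the first, becomes
$nr_n=-p_n(tr_{n+1}+r_{n-1})$. This is the third equation.

(b) By (\ref{flow}), $t(\log r_n)'=-q_np_n$ and
$t(\log h_n)'=q_n(1-p_n)=t(H_{n+1}-H_n)(q_n,p_n)$. Using (\ref{3a}),
\begin{align*}
tq_n'&=q_n(1+q_np_n-q_{n+1}p_{n+1})=2q_n^2p_n-q_n^2-(\mu+n)q_n+t,\\
tp_n'&=p_n\big(q_n(1-p_n)-q_{n-1}(1-p_{n-1})\big)
=2q_np_n(1-p_n)+(\mu+n)p_n-n .
\end{align*}
These are the Hamilton equations, the second being trivial for $n=0$.
Further, $H_0(q_0,0)=0$. By (\ref{3a}), both sides of (\ref{inv}) equal
$p_np_{n+1}+(n+1)q_n(1-p_n)/t$.
\end{proof}

\section{The $\tau$-function sequence $\{\tau^{V}[n]\}$}\label{s5}

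Let $\tau_n=\tau^V[n]$ be the $U(n)$ average with weight
$W=z^{(\mu-\nu)/2}|1+z|^{\mu+\nu}e^{tz}$, continued analytically in $\mu$ and
$\nu$. In particular
$\tau_1=\frac{\Gamma(\mu+\nu+1)}{\Gamma(\mu+1)\Gamma(\nu+1)}
\,{}_1F_1(-\nu;\mu+1;-t)$.

\begin{prop}
{\rm(a)} There are sequences with $y_0=1$, $x_0=t+\mu/2+t(\log\tau_1)'$ and
\begin{gather}
x_n+x_{n-1}=\frac t{y_n}-\frac n{1-y_n},\qquad
y_ny_{n+1}=t\,\frac{x_n+\nu+\mu/2+n+1}{x_n^2-\mu^2/4},\label{5a}\\
(n+\nu)\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}
=\Big(x_n-\frac t{y_n}-\nu-\frac\mu2\Big)\Big(\frac1{y_n}-1\Big)+n.\label{5b}
\end{gather}
{\rm(b)} The variables defined by $y_n=1/q_n$, $x_n=q_n(p_n+t)+\mu/2$ solve the
Hamilton equations for $tH_n=q(q-1)p(p+t)+(\mu+n)qp-\mu p-\nu tq$, and
$H_n(q_n,p_n)=(\log e^{-\nu t}\tau_n)'$.
\end{prop}

\begin{proof}
(a) Take ${\rm Re}(\mu+\nu)>0$, so that Lemma~\ref{L1} applies with
$\kappa=-\nu+(\mu+\nu)z/(z+1)+tz$. Put
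\[
\rho_n=\Phi_n(-1)/\Psi_n(-1),\qquad q_n=\tr_n\rho_n,\qquad
p_n=-tr_{n+1}/\rho_n ,
\]
and define $x_n,y_n$ as in (b). They have the stated initial values, and
$x_n-\mu/2=t\tr_n(\rho_n-r_{n+1})$. By Lemma~\ref{L2} with $c=-1$, the first
identity of Lemma~\ref{L1} is $(\mu+\nu)\Psi(-1)\hP(-1)=\nu-qp$. The second
and fifth then become
\begin{equation}\label{5c}
(n+\nu)r_n/\rho_n=\nu-(q_n-1)p_n,\qquad
-(n+1+\nu)\tr_{n+1}\rho_n=x_n+\mu/2 .
\end{equation}
(For $t=0$ and $\mu=\nu>0$ the weight is positive, so $\tau_n>0$, $|\rho_n|=1$
and $|\tr_{n+1}|<1$, while $\tr_{n+1}\neq0$ by (\ref{5c}). Thus no denominator
vanishes identically.)

Multiplying the first equation of (\ref{5c}) by $q_n$ and using (\ref{ratio})
gives (\ref{5b}). By (\ref{mob}),
\[
tq_nq_{n+1}=\frac{t\tr_n(r_{n+1}-\rho_n)\cdot\tr_{n+1}\rho_n}{1-\tr_{n+1}\rho_n}
=\frac{(x_n-\mu/2)(x_n+\mu/2)}{n+1+\nu+x_n+\mu/2}.
\]
Inverting (\ref{mob}) gives $-\rho_{n-1}=(\rho_n-r_n)/(1-q_n)$, and so by
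(\ref{5c})
\begin{equation}\label{5d}
x_{n-1}+\frac\mu2=\frac{(n+\nu)\tr_n(\rho_n-r_n)}{1-q_n}
=\frac{nq_n}{1-q_n}-q_np_n .
\end{equation}
The last two displays are (\ref{5a}).

(b) For $n=0$ we have $q_0=1$, and the equation for $p_0=t(\log\tau_1)'$ is
Kummer's equation for $\tau_1$. Let $n\ge1$ and $k=1-r_n\tr_n$. From
(\ref{flow}),
\[
t(\log\rho_n)'=(p+t)(q-1),\qquad r_n'=kr_{n+1},\qquad \tr_n'=-k\tr_{n-1}.
\]
Since $r_n-\rho_{n-1}=k\rho_n/(1-q)$, the last equation says
$t\rho_n\tr_n'=(x_{n-1}-\mu/2)(1-q)$. Now differentiate $q=\tr_n\rho_n$ and
$U=\nu-(q-1)p=(n+\nu)r_n/\rho_n$, using (\ref{5d}):
\begin{align*}
tq'&=q(q-1)(2p+t)+(\mu+n)q-\mu=\partial_p(tH_n),\\
tU'&=(qU-n-\nu)p-(p+t)(q-1)U=(q-1)\partial_q(tH_n)-p\,\partial_p(tH_n).
\end{align*}
These are equivalent to the Hamilton equations. Next, $H_0(1,p_0)=-\nu$ and
$t(\log h_n)'=q_np_n=t(H_{n+1}-H_n)(q_n,p_n)$. In the variables $x,y$,
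\[
tH_{n+1}=(x^2-\mu^2/4)(1-y)+(t+n+1)(x-\mu/2)+\mu t-t(x+\mu/2+\nu+n+1)/y .
\]
The steps $y_n\mapsto y_{n+1}$ and $x_n\mapsto x_{n+1}$ in (\ref{5a}) each
exchange the two roots of $H_{n+1}={\rm const}$, which proves (\ref{inv}).
\end{proof}

\section{The $\tau$-function sequence $\{\tau^{VI}[n]\}$}\label{s6}

We return to (\ref{tau6}) and write $\tau_n=\tau^{VI}[n]$. The PVI Hamiltonian
with independent variable $T$ is $H_n=K_n/(T(T-1))$, where
\begin{equation}\label{K}
K_n=(q-T)\big[q(q-1)p^2+(\beta(q-1)+\alpha q)p-nB\big]-(n+A)q(q-1)p .
\end{equation}
In the notation of \cite{FW03} its parameters are
$\mathbf v=(-w_1-\mu,\ iw_2,\ w_1+\mu+n,\ w_1-\mu)$.

\begin{prop}\label{main}
{\rm(a)} There are sequences $f_n,g_n,p_n,q_n$ satisfying
{\rm(\ref{dP1})--(\ref{init6})}.

\noindent
{\rm(b)} The variables $q_n,p_n$ solve the Hamilton equations for $H_n$, and
\[
H_n(q_n,p_n)=\frac d{dT}\log\big((T(T-1))^{n\mu}\tau_n\big).
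\]
\end{prop}

\begin{proof}[Proof of {\rm(a)}]
Put $a=-1$ and $b=-1/t$, and take ${\rm Re}\,A,\ {\rm Re}\,B>1$. On each of the
two arcs between $a$ and $b$, the weight is a constant multiple of
$t^{-\mu}z^{-\alpha}(1+z)^A(1+tz)^B$. It vanishes at $a$ and $b$, so whatever
the two constants are, Lemma~\ref{L1} applies with
\[
\kappa=-\alpha+\frac{Az}{z-a}+\frac{Bz}{z-b}
=\beta+\frac{Aa}{z-a}+\frac{Bb}{z-b}.
\]
Define
\[
\rho=\frac{\Phi(a)}{\Psi(a)},\qquad \sigma=\frac{\hP(b)}{\hS(b)},\qquad
s=A\Psi(a)\hP(a),\qquad \lambda=B\Psi(b)\hP(b),
\]
and put $u=a\rho$, $v=b\sigma$. By Lemma~\ref{L2}, $A\Phi(a)\hS(a)=s-A$ and
$B\Phi(b)\hS(b)=\lambda-B$. Evaluate the five identities of Lemma~\ref{L1} by
(\ref{ends}) and (\ref{pole}), using the second form of $\kappa$ in the third
and fourth. They become
\begin{gather}
s+\lambda=\alpha,\label{I0}\\
(n+\alpha)r_n=s\rho+(\lambda-B)\sigma,\qquad
(n+\beta)\tr_n=\frac{A-s}\rho-\frac\lambda\sigma,\label{I1}\\
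(n+1+\beta)r_{n+1}=su+(\lambda-B)v,\qquad
(n+1+\alpha)\tr_{n+1}=\frac{A-s}u-\frac\lambda v.\label{I2}
\end{gather}
Our sequences are
\begin{equation}\label{def}
g_n=\frac\rho\sigma,\qquad f_n=s+\frac{n+1+A}{tg_n-1},\qquad
q_n=\frac{g_n}{g_n-1},\qquad p_n=\frac{\lambda-B}{q_n}-\frac\lambda{q_n-1}.
\end{equation}

\smallskip\noindent
{\it The equation {\rm(\ref{dP1})}.}
Since $u/v=tg_n$, (\ref{I0}) and (\ref{I2}) can be written
\[
(n+1+\beta)(v+r_{n+1})=(u-v)f_n,\qquad
(n+1+\alpha)(u^{-1}+\tr_{n+1})=(v^{-1}-u^{-1})(f_n-\alpha).
\]
Add $(n+1+\beta)(u-v)$ to the first equation and
$(n+1+\alpha)(v^{-1}-u^{-1})$ to the second, and divide each result by the
original. This gives
\begin{equation}\label{key}
\frac{u+r_{n+1}}{v+r_{n+1}}=\frac{f_n+n+1+\beta}{f_n},\qquad
\frac{v^{-1}+\tr_{n+1}}{u^{-1}+\tr_{n+1}}=\frac{f_n+n+1}{f_n-\alpha}.
\end{equation}
By (\ref{mob}), the product of the two left sides is
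$(u/v)\rho_{n+1}/\sigma_{n+1}=tg_ng_{n+1}$. This is (\ref{dP1}).

\smallskip\noindent
{\it The equation {\rm(\ref{dP2})}.}
By (\ref{mob}) again,
$\rho_{n+1}-r_{n+1}=(1-r_{n+1}\tr_{n+1})/(u^{-1}+\tr_{n+1})$, and likewise for
$\sigma_{n+1}$ with $v$ in place of $u$. So the second equation of
(\ref{key}), with $n$ lowered by one, says
$(\rho-r_n)/(\sigma-r_n)=(f_{n-1}+n)/(f_{n-1}-\alpha)$. Solve for $f_{n-1}$ and
use (\ref{I0}) and (\ref{I1}):
\begin{equation}\label{back}
f_{n-1}=\frac{\alpha\rho+n\sigma-(n+\alpha)r_n}{\rho-\sigma}
=\lambda+\frac{n+B}{g_n-1}.
\end{equation}
Adding the definition of $f_n$ and using (\ref{I0}) gives (\ref{dP2}).

\smallskip\noindent
{\it The equations {\rm(\ref{qp})--(\ref{init6})}.}
From (\ref{def}) we have $q(q-1)p=-\lambda-B(q-1)$ and
\[
\lambda=\alpha-f_n+\frac{n+1+A}{tg-1},\qquad
\frac1{tg-1}=q-1-\frac{q(q-1)}{q-T}.
\]
Together these give (\ref{qp}). Also $qp=\lambda-B-\lambda g$ and
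$(q-1)p=(\lambda-B)/g-\lambda$, so (\ref{I1}) takes the form
\begin{equation}\label{XY}
Y:=\alpha+(q-1)p=(n+\alpha)r_n/\rho,\qquad
X:=\beta+qp=(n+\beta)\tr_n\rho .
\end{equation}
By (\ref{ratio}), the left side of (\ref{rec6}) is $(n+\alpha)(n+\beta)-XY$,
which expands to its right side. For $n=0$ we have $r_0=\rho_0=1$, so
(\ref{XY}) gives $p_0=0$ and hence $\lambda_0=B(1-q_0)$. With
$\delta=t\,d/dt=-i\,d/d\phi$,
\begin{equation}\label{dW}
\delta W=\Big(\frac{Bz}{z-b}-\mu\Big)W,\qquad\text{so that}\qquad
\delta\log h_n=\lambda_n-\mu .
\end{equation}
The case $n=0$ is the formula for $q_0$ in (\ref{init6}).

\smallskip\noindent
{\it The denominators.}
Take the parameters real, with $\xi<1$. Then $W\ge0$, so $\tau_n>0$ and
$z^{-n}\Phi\Psi=|\Phi|^2>0$ on the circle \cite{Sz}. As
${\rm Re}\,(z/(z-b))=\frac12$ there, ${\rm Re}\,\lambda=B/2$. Hence
$\lambda\ne0,B$, and so $\hP(b)$ and $\hS(b)$ are nonzero. As $\phi\to0$, both
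$g_n$ and $tg_n$ tend to $(\lambda-B)/\lambda\ne1$. The numerators and
denominators on the left of (\ref{key}) are nonzero multiples of
$\Phi_{n+1}(a)$, $\hP_{n+1}(b)$, $\hS_{n+1}(b)$ and $\Psi_{n+1}(a)$, so $f_n$
and $f_n-\alpha$ are nonzero too. All divisions are thus legitimate for small
$\phi>0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Since $\delta=T(T-1)\,d/dT$, the Hamilton equations are
$\delta q=\partial_pK_n$ and $\delta p=-\partial_qK_n$. Consider the polynomial
\[
S(z)=B\hS(b)\frac{\Psi(b)\Phi(z)-\Phi(b)\Psi(z)}{z-b}
=\frac{\lambda\Phi/\sigma-(\lambda-B)\Psi}{z-b},
\]
which has degree below $n$. We claim that $\delta\Phi=-b\sigma S$ and
$\delta\Psi=-zS$. Indeed, with $E=(\Phi-\sigma\Psi)/(z-b)$,
\[
-b\sigma S+\frac{Bb\Phi}{z-b}=-b(\lambda-B)E,\qquad
-zS+\frac{Bz\Psi}{z-b}=-\frac\lambda\sigma\,zE,
\]
and (\ref{pole}) gives $\av{z^kE}=b^{k-1}(\hP(b)-\sigma\hS(b))=0$ for
$1\le k\le n$. This verifies (\ref{dchar}), in which an additive constant in
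$M$ has no effect. Evaluating the claim at $0$, $\infty$ and $a$ gives
\[
\delta r_n=\lambda r_n-(\lambda-B)\sigma,\qquad
\delta\tr_n=(\lambda-B)\tr_n-\lambda/\sigma,\qquad
\delta\log\rho=(T-q)p .
\]
Write $Q=q-1$, so that $g=q/Q$, $\lambda=-Q(qp+B)$ and $\lambda-B=-q(Qp+B)$.
Differentiating (\ref{XY}),
\begin{align*}
\delta(qp)&=q(qp+B)(n-qp)+TpX=p\,\partial_pK_n-q\,\partial_qK_n,\\
\delta(Qp)&=Q(Qp+B)(n-Qp)+(1-T)pY=p\,\partial_pK_n-Q\,\partial_qK_n .
\end{align*}
The difference is the equation for $p$. The equation for $q$ follows when
$n\ge1$, because the first line shows that $p$ is then not identically zero.

For $n=0$ we have $q_0=1-\lambda_0/B=\av e$ with $e=1/(1+tz)$, and (\ref{dW})
gives $\delta q=(B-1)\av{e(1-e)}-Bq(1-q)$. Integration by parts,
$\av{zF'+\kappa F}=0$ with $F=e-T$, gives
$(B-1)\av{e(1-e)}=\alpha(q-T)+(A+B)T(1-q)$. Together these say
$\delta q=\partial_pK_0|_{p=0}$.

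It remains to identify $H_n$. We have $K_0(q_0,0)=0$ and, by (\ref{dW}),
\[
(K_{n+1}-K_n)(q_n,p_n)=\lambda+B(T-1)=\delta\log\big((T(T-1))^\mu h_n\big),
\]
so only (\ref{inv}) is needed. Put $m=n+1$, $f=f_n$ and
$P(q)=m/q-f/(q(q-1))$. By (\ref{back}), $p_{n+1}=P(q_{n+1})$. By (\ref{qp}),
\[
p_n+P(q_n)=-\frac\beta{q_n}-\frac\alpha{q_n-1}+\frac{m+A}{q_n-T},
\]
so $p_n$ and $P(q_n)$ give the same value to the quadratic $K_m(q_n,\cdot)$.
We must therefore compare $K_m(q,P(q))$ at $g=g_n$ and $g=g_{n+1}$, where
$q=g/(g-1)$. For $p=P(q)$ the square bracket in (\ref{K}) is
\[
m(m+A)+(g-1)\big[f(f-\alpha)-(f+m)(f+m+\beta)/g\big].
\]
Hence, up to terms independent of $g$,
\[
K_m(q,P(q))=-T\big[tf(f-\alpha)g+(f+m)(f+m+\beta)/g\big].
\]
By (\ref{dP1}) this takes the same value at $g_n$ and $g_{n+1}$.
\end{proof}

\section{Applications}\label{app}

At $\phi=0$ the relations (\ref{def}) and (\ref{XY}) remain valid. Here
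$g_n=(\lambda-B)/\lambda$, so $p_n=0$ and
\[
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}
=\frac{n(n+\alpha+\beta)}{(n+\alpha)(n+\beta)} .
\]
This recovers the known product formula for a Toeplitz determinant with a
single Fisher--Hartwig singularity, and serves as a check on the signs.

Next let $\tau_n[F]$ denote the determinant (\ref{tau6}) with $W$ replaced by
$FW$. The standard Heine type representations (see \cite[Section~1]{Wi09})
read, in our normalization,
\begin{gather*}
\Phi_n(c)=\frac{\tau_n[c-z]}{\tau_n},\qquad
\Psi_n(c)=\frac{\tau_n[1-c/z]}{\tau_n},\\
\hP_n(c)=\frac{\tau_{n+1}[z/(z-c)]}{\tau_{n+1}},\qquad
\hS_n(c)=(-c)^{-n}\frac{\tau_{n+1}[c/(z-c)]}{\tau_{n+1}}.
\end{gather*}
The definition (\ref{def}) thus becomes
\[
g_n=-\frac1t\,
\frac{\tau_{n+1}[1/(1+tz)]\;\tau_n[1+z]}{\tau_{n+1}[z/(1+tz)]\;\tau_n[1+1/z]}.
\]
Each multiplier shifts the parameters of the weight, and this is the quotient
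for $g_n$ that was proposed in \cite{FW03} with only an outline of a proof.

\end{document}
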